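\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\tSk}{\widetilde{\rm Sk}}
\newcommand{\K}{{\cal K}}
\newcommand{\tK}{\tilde{\cal K}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\cl}{{\rm cl}}

\title{Orbifold structure of the quantum double\\ of an arbitrary braided system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe the irreducible sectors and the state spaces of the quantum
double of any finite braided system $\Delta$ as orbifolds of chiral and
antichiral halves, by the group $G$ dual to the degenerate sectors. Sato's
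orbifold description requires $G$ to be abelian, the degenerate sectors to be
even, and $\Delta$ to have a minimal non-degenerate extension. We make none
of these assumptions.

As an application, we write the Reshetikhin-Turaev invariant of the quantum
double as a sum, over flat $G$-bundles, of squares of chiral amplitudes. We
also show that Sato's surgery formula fails for every non-abelian $G$, and we
give the formula which replaces it.
\end{abstract}

\section{Introduction}

The quantum double makes a non-degenerate system out of any finite braided
system $\Delta$. If $\Delta$ is already non-degenerate, its double $D(\Delta)$
splits as $\Delta \otimes \Delta^{op}$ \cite{Ocneanu, EK}, and the invariant of
a closed 3-manifold splits as $|\tau_\Delta(M)|^2$ by the theorem of Turaev and
Walker \cite{Turaev}. Degenerate sectors destroy this splitting. They form
the dual $\Delta^d$ of a finite group $G$ \cite{DR}, and the computations of
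Evans-Kawahigashi \cite{EK} and Izumi \cite{Izumi} for $SU(N)_k$ indicated
that the splitting survives up to an orbifold by $G$.

Sato \cite{Sato} proved this under three assumptions: $G$ is abelian,
$\Delta^d$ is even, and $\Delta$ has a minimal non-degenerate extension $\hD$.
He obtained $D(\Delta)=(\hD \otimes \hD^{op} \cap {\Delta^d}') \rtimes
\Delta^d$, so that the sectors of $D(\Delta)$ come from pairs of sectors of
$\hD$ of equal degree. For $M$ given by surgery on an $n$-component framed
link $L$, he deduced that $\tau_{D(\Delta)}(M)$ equals
\begin{equation}\label{sato}
 O(L)=\frac{1}{\dim \Delta}\sum_{\lambda,\mu \in \hD_0^n} \prod_{i=1}^n
 [\lambda_i,\mu_i]_\Delta\, F_{\hD}(L;\lambda)\overline{F_{\hD}(L;\mu)},
\end{equation}
where $[\lambda,\mu]_\Delta=(\dim \hD)^{-1}\sum_{\nu \in \Delta_0}
N_{\lambda\bar{\mu}}^\nu d(\nu)$. He also recorded that Ocneanu
\cite{Ocneanu} had asserted a closely related formula for non-abelian $G$.

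Much has been learned since. Once a non-degenerate extension is given,
$D(\Delta)$ is a category of local modules in $\hD \otimes \hD^{op}$, by
Davydov, M\"uger, Nikshych and Ostrik \cite{DMNO}; see also \cite{LKW} for
minimal extensions. But a minimal extension need not exist, as Drinfeld
observed (see \cite{GV}), although one does when $\Delta^d$ consists of super
vector spaces \cite{JFR}. Without an extension, the sectors of $D(\Delta)$
can be read off from \cite{GNN, ENO} if $\Delta^d$ is even, and from
\cite{JMNR} in the case of super vector spaces. On the topological side,
Beliakova \cite{Beliakova} related refined Turaev-Viro and Reshetikhin-Turaev
invariants for the cyclic gradings of type $A$. The orbifold theory of
homotopy quantum field theories \cite{HQFT, SW} allows non-abelian groups, but
it starts from a $G$-crossed modular category, which amounts to an even system
with a minimal extension.

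Here we treat every $\Delta$. From $\Delta$ alone we construct a finite
$G$-set $J$ of chiral sectors, graded by $G$, and a Hilbert space
$V(\Sigma,\phi)$ for each closed surface with a flat $G$-bundle. The sectors
of $D(\Delta)$ arise by an orbifold from pairs in $J$ of equal degree (Theorem
\ref{sectors}), and its state spaces arise from the spaces $V(\Sigma,\phi)
\otimes \overline{V(\Sigma,\phi)}$ (Theorem \ref{states}). A handlebody
determines a line in $V(\Sigma,\phi)$. The angle between the two lines of a
Heegaard splitting gives a topological invariant $a_\Delta(M,\phi)$, and we
prove in Theorem \ref{main} that
\begin{equation}\label{mainformula}
 \tau_{D(\Delta)}(M)=\frac{1}{|G|}\sum_{\phi \in \Hom(\pi_1 M,G)}
 a_\Delta(M,\phi)^2 .
\end{equation}
Given a minimal extension, each term is computed by surgery (Theorem
\ref{ext}). We recover (\ref{sato}) for abelian $G$. For every non-abelian
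$G$, on the other hand, $O(L)$ is not even a topological invariant (Theorem
\ref{sharp}).

Our method is to form M\"uger's crossed product \cite{Galois} of the skein
category of a surface, instead of $\hD \otimes \hD^{op}$. The resulting
algebra is a variant of the internal skein algebra of \cite{GJS}. We pass to
the state sum by Roberts' chain-mail argument \cite{Roberts}, in the form
suggested by Crane-Yetter theory \cite{Walker, BMG}, where the non-negativity of
$\tau_{D(\Delta)}(M)$ is already implicit. Radial stacking of annuli was
studied by Tham \cite{Tham}. D\'ecoppet \cite{Decoppet} proved that $\Delta$
is invertible relative to $\Delta^d$ in a Morita 4-category. Through the
cobordism hypothesis this leads one to expect Proposition \ref{center}, which
we prove directly; see \cite{Kinnear, Korinman} for quantum group analogues.
To our knowledge, formula (\ref{mainformula}) and Theorems \ref{sectors} and
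\ref{ext} are new in this generality, as is the failure of (\ref{sato}).

Sec.2 fixes notation and recalls the skein theory we need. In Sec.3 we
construct the crossed product and compute its even center. Sec.4 contains the
orbifold description of the quantum double, and Sec.5 the results on
3-manifolds.

\section{Preliminaries}
\subsection{Braided systems and degenerate sectors}

{\it Notation.} We follow \cite{Sato}. Thus $\Delta$ is a $C^*$-premodular
category, that is, a unitary braided fusion category with its positive spherical
structure. Its unit is $\iota$, its braiding is $\varepsilon$, and $\Delta_0$
is the set of its irreducible sectors. We write $\omega_\xi$ for the twist,
$F_\Delta$ for the invariant of colored ribbon graphs in $S^3$, and $S'$ for
the invariant of the Hopf link. The quantum double $D(\Delta)$ is the Drinfeld
center of $\Delta$. Subcategories are full and extensions are unitary. There
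is always a non-degenerate extension, for instance $D(\Delta)$.

For a non-degenerate extension $\hD \supset \Delta$ we put $\Delta^c=\hD \cap
\Delta'$. By Theorem 3.2 of \cite{Structure},
\[
 \hD \cap (\Delta^c)'=\Delta, \qquad \dim \hD=\dim \Delta \dim \Delta^c .
\]
Hence $\Delta$ and $\Delta^c$ have the same degenerate part $\Delta^d=\Delta
\cap \Delta^c$. The extension is {\it minimal} if $\Delta^c=\Delta^d$.

\medskip\noindent
{\it Degenerate sectors.} By \cite{DR} there are a finite group $G$, a central
element $z$ with $z^2=1$, and a unitary tensor equivalence $\sigma \mapsto
{\cal H}_\sigma$ from $\Delta^d=\Delta \cap \Delta'$ onto the unitary
representations of $G$. In any $G$-space, we call a vector {\it even} or {\it
odd} if $z$ acts on it by $1$ or $-1$. The twist of $\sigma$ is the action of
$z$, and the braiding is the flip, with a minus sign on two odd vectors. Sato's
evenness assumption is $z=1$.

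\medskip\noindent
{\it The Kirby color.} Put $\Omega_\Delta=(\dim \Delta)^{-1}\sum_{\xi \in
\Delta_0} d(\xi)\xi$, an idempotent of the fusion algebra. We write
$\Omega(\gamma)$ for a framed curve $\gamma$ with this color. A trivial circle
has value 1, and any $\Delta$-colored strand may be slid over
$\Omega(\gamma)$. We shall often use the {\it encircling rule}, which is Lemma
2.13 of \cite{Structure}. Let $\lambda$ be irreducible in a premodular category
containing $\Delta$. Then an $\Omega_\Delta$-colored meridian of a
$\lambda$-colored strand may be deleted if $\lambda \in \Delta'$, and gives zero
otherwise.

\subsection{Skein modules}

Manifolds are compact and oriented, $I=[0,1]$, and curves on a surface carry
the surface framing. For a 3-manifold $N$ and a finite set $Y$ of colored
points of $\partial N$, the skein module $\Sk_\Delta(N;Y)$ is spanned by the
$\Delta$-colored ribbon graphs ending at $Y$, modulo the relations which hold in
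a ball. We omit $\Delta$ when it is understood and $Y$ when it is empty.

We use the {\it cutting rule} (\cite{Walker}; see also Sec.2 of \cite{GJS}). If $N$
is cut along a surface, its skein module is the sum of the skein modules of the
cut manifold over all markings of that surface, modulo moving a graph in a
collar of the surface from one side to the other. In particular, if $m$ discs
cut a handlebody $H$ into balls $B$, then
\begin{equation}\label{dec}
 \Sk(H;Y)=\bigoplus_{\xi \in \Delta_0^m}\ \bigotimes_B \Hom(\iota,\xi_B),
\end{equation}
where one strand of color $\xi_i$ crosses the $i$-th disc and $\xi_B$ is the
product of the colors on $\partial B$. The skein module for a subcategory is
the sum of the terms whose colors lie in it.

\begin{lem}\label{handle}
Let $N'$ be obtained from $N$ by attaching 2-handles along disjoint curves
$\gamma=(\gamma_i)$, and let $p_\gamma$ be the idempotent which adds all
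$\Omega(\gamma_i)$ in a collar of $\partial N$. Then $\Sk(N;Y) \to \Sk(N';Y)$ is
onto and has the same kernel as $p_\gamma$.
\end{lem}

\noindent
{\it Proof.}
By general position, the map is onto and its kernel is spanned by differences
of graphs related by a slide over some $\gamma_i$. The sliding property shows
that $p_\gamma$ kills these. Conversely, $x$ and $p_\gamma x$ have the same
image, since the $\gamma_i$ become trivial circles. \hfill $\Box$

\medskip
Let $2H$ be the double of a handlebody $H$. For a graph $y$, let $\bar{y}$ be
its mirror image, with strands reversed and coupons replaced by their adjoints.
Using the Reshetikhin-Turaev invariant \cite{Turaev} of any non-degenerate
extension, put
\[
 \langle x,y \rangle_H=\tau_{\hD}(2H,x \cup \bar{y})/\tau_{\hD}(2H), \qquad
 x,y \in \Sk(H;Y).
\]
Each disc in (\ref{dec}) doubles to a sphere, and only the unit component of the
strands through a sphere contributes to $\tau_{\hD}$. So (\ref{dec}) is
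orthogonal, and on the term $\xi$ the form is $\prod_i d(\xi_i)^{-1}$ times the
usual inner product. Thus it is positive definite and independent of $\hD$. A
graph in a collar of $\partial H$ can be counted in either half of $2H$. Hence
the operators $p_\gamma$ are orthogonal projections.

Let $M=H \cup H'$ be a Heegaard splitting of genus $g$ of a closed connected
3-manifold. Let $\beta$ be the boundaries of discs which cut $H'$ into balls.
Since 3-handles do not change skein modules, $p_\beta$ is the orthogonal
projection with the same kernel as $\Sk(H) \to \Sk(M)$. In particular it is
independent of the discs. For $x \in \Sk(M)$ with preimage $x_0 \in \Sk(H)$, put
\[
 \|x\|_M^2=(\dim \Delta)^{g-1}\|p_\beta x_0\|_H^2 .
\]
The next lemma is essentially contained in \cite{Roberts, Walker}.

\begin{lem}\label{norm}
This norm is independent of the splitting, and the empty graph satisfies
$\|\emptyset\|_M^2=\tau_{D(\Delta)}(M)$.
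\end{lem}

\noindent
{\it Proof.}
Isotopies act trivially on $\Sk(M)$, so by the Reidemeister-Singer theorem we
need only consider a stabilization. It adds a 1-handle to $H$, and a curve
$\beta'$ which runs once over that handle. Only the color $\iota$ of $\beta'$
contributes to $\langle \Omega(\beta')p_\beta x_0,x_0 \rangle$. This gives a
factor $(\dim \Delta)^{-1}$, which compensates for the change of $g$.

Now triangulate $M$, with $n_0$ vertices and $n_1$ edges. Let $H'$ be a
neighborhood of the 1-skeleton and $\beta$ the meridians of the edges, so that
$g-1=n_1-n_0$. The triangles cut $H$ into one ball for each tetrahedron. To
compute $\langle p_\beta \emptyset,\emptyset \rangle_H$, replace the three
strands $\xi,\eta,\zeta$ through each triangle by $\sum_t tt^*$, where $t$ runs
over an orthonormal basis of $\Hom(\iota,\xi\eta\zeta)$. Each ball then contains a
tetrahedral graph, and
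\[
 \|\emptyset\|_M^2=(\dim \Delta)^{-n_0}\sum_{\text{colorings}}\
 \prod_{\text{edges}} d(\xi) \prod_{\text{tetrahedra}}
 F_\Delta(\text{tetrahedral graph}).
\]
This is the Turaev-Viro-Ocneanu state sum, which equals $\tau_{D(\Delta)}(M)$ by
Theorem 5.2 of \cite{KSW}; see also \cite{TV}. \hfill $\Box$

\section{M\"uger's crossed product for skein categories}

Let $\Sigma$ be a connected surface with a base disc $b$ in its interior. The
skein category $\K(\Sigma)$ has the objects of $\Delta$. Its arrows $\lambda \to
\mu$ are the skeins in $\Sigma \times I$ from $\lambda$ at $b \times 0$ to $\mu$
at $b \times 1$. Composition is stacking and the $*$-operation is the mirror
image. For $\sigma \in \Delta^d$, let $id_\sigma \times x$ be $x$ with an extra
vertical $\sigma$-strand over $b$. This is well defined because a degenerate
strand may pass through any other.

M\"uger's formulas for composition and adjoints \cite{Galois} use only such an
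action of $\Delta^d$ and the tensor functor $\sigma \mapsto {\cal H}_\sigma$.
They define a $*$-category $\tK(\Sigma)$ with
\[
 \tK(\Sigma)(\lambda,\mu)=\bigoplus_{\sigma \in \Delta^d_0}
 \K(\Sigma)(\sigma\lambda,\mu) \otimes {\cal H}_\sigma .
\]
We write $x\psi_v$ for $x \otimes v$. The arrows $\psi_v:\lambda \to
\sigma\lambda$, for $v \in {\cal H}_\sigma$, satisfy
\begin{gather*}
 \psi_v x=(id_\sigma \times x)\psi_v, \qquad \psi_v\psi_w=\psi_{v \otimes w},
 \qquad (t \times id)\psi_v=\psi_{tv}, \\
 \psi_w^*=(R_\sigma^* \times id)\psi_{\bar{w}}, \qquad
 \psi_w^*\psi_v=\langle v,w \rangle, \qquad
 \textstyle\sum_m \psi_{v_m}\psi_{v_m}^*=1 .
\end{gather*}
Here $t$ is an arrow of $\Delta^d$, $(v_m)$ is an orthonormal basis, and
$R_\sigma=\sum_m \bar{v}_m \otimes v_m$. The group acts by $\psi_v \mapsto
\psi_{hv}$, with fixed points $\K(\Sigma)$.

We call the $\sigma$-strand of $a=x\psi_v$ its {\it tail}. If $a$ is even and
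$\rho \in \Delta^d$, put $id_\rho \times a=(id_\rho \times x)
(\varepsilon(\sigma,\rho) \times id)\psi_v$. This is $a$ with an extra vertical
$\rho$-strand. Since $\varepsilon(\sigma,\rho)(v \otimes w)=w \otimes v$ for
even $v$, we have
\begin{equation}\label{inner}
 \psi_w a=(id_\rho \times a)\psi_w, \qquad
 id_\rho \times a=\sum_m \psi_{w_m}a\psi_{w_m}^*,
\end{equation}
where $w \in {\cal H}_\rho$ and $(w_m)$ is an orthonormal basis of ${\cal H}_\rho$.

Let $A(\Sigma) \subset \tA(\Sigma)$ be the endomorphism algebras of $\iota$ in
$\K(\Sigma) \subset \tK(\Sigma)$. More generally, for a connected 3-manifold $N$
with a base disc in its boundary, put $\tSk(N)=\bigoplus_{\sigma \in \Delta^d_0}
\Sk(N;\sigma) \otimes {\cal H}_\sigma$. Then $\tA(\Sigma)=\tSk(\Sigma \times
I)$, and (\ref{dec}) and Lemma \ref{handle} apply to $\tSk$ term by term.

\begin{lem}
$\tK(\Sigma)$ is a $C^*$-category with finite dimensional spaces of arrows.
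\end{lem}

\noindent
{\it Proof.}
If $\partial\Sigma \neq \emptyset$, then $\Sigma \times I$ is a handlebody, so
the spaces are finite dimensional. For arrows $x$ of $\K(\Sigma)$, the number
$\langle x,x \rangle$ is a linear function of $x^*x$. Hence $\sum x_i^*x_i=0$
forces all $x_i=0$. For $a=\sum x_{\sigma,m}\psi_{v_{\sigma,m}}$, the
$G$-average of $aa^*$ is $\sum d(\sigma)^{-1}x_{\sigma,m}x_{\sigma,m}^*$. So
$aa^*=0$ forces $a=0$, which suffices in finite dimensions. If $\Sigma$ is
closed, $\tK(\Sigma)$ is a quotient by a $*$-ideal of the category for $\Sigma$
minus a disc. \hfill $\Box$

\medskip
Put $X(N)=\Hom(\pi_1N,G)$, and let $C(X(N))$ be the algebra of functions on it.
For $\phi \in X(N)$, let $[\phi]$ be its conjugacy class and $G_\phi$ its
centralizer. Let $e_\phi$ and $e_{[\phi]}$ be the characteristic functions of
$\{\phi\}$ and $[\phi]$. From now on manifolds carry spin structures. These
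always exist, and they play no role if $z=1$.

\begin{lem}\label{wilson}
There is a $G$-equivariant bijection $W:\tSk_{\Delta^d}(N) \to C(X(N))$. It takes
disjoint unions of graphs to products, and spin embeddings to pullbacks of
functions. For a handlebody of genus $g$, it is isometric from
$\Sk_{\Delta^d}(H)$ to $L^2(G^g)$ with the uniform probability measure. In
particular,
\begin{equation}\label{haar}
 \|e_{[\phi]}\|_H^2=|G|^{1-g}/|G_\phi| .
\end{equation}
\end{lem}

\noindent
{\it Proof.}
View $\phi$ as a flat bundle trivialized over the base disc. If $z=1$, we
obtain $W(x\psi_v)(\phi)$ by feeding $v$ into the tail, transporting along the
strands, and contracting with the intertwiners at the coupons.

In general, split the Hilbert space on each strand into its even and odd parts.
In a non-zero term the tail is even, and the odd strands form a cycle $c$ mod 2
on the oriented surface underlying the graph. Multiply this term by
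$(-1)^{q(c)}$, where $q$ is the quadratic form of the induced spin structure
\cite{Johnson}. Draw the part of the graph in a ball with blackboard framing,
and fix the parities outside. Then $q(c)$ is, up to a constant, the number of
crossings of two odd strands. This is the sign in the braiding of $\Delta^d$, so
$W$ respects the skein relations. Equivariance, multiplicativity and
naturality follow from the definition.

Cut a handlebody into one ball. The term $(\rho_1,\dots,\rho_g)$ of
$\tSk_{\Delta^d}(H)$ is
\[
 \bigoplus_\sigma \Hom(\sigma,\rho_1\bar{\rho}_1 \cdots \rho_g\bar{\rho}_g)
 \otimes {\cal H}_\sigma=\bigotimes_i {\cal H}_{\rho_i} \otimes
 \overline{{\cal H}_{\rho_i}},
\]
and on it $W$ is the matrix coefficient map, up to sign. The Peter-Weyl theorem
and Schur orthogonality prove the claims for $H$. A general $N$ is a handlebody
with 2-handles attached along curves $\gamma_i$. These bound discs, so
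$q(\gamma_i)=0$. Hence $\gamma_i$ colored by $\Omega_{\Delta^d}$ has the value
$|G|^{-1}\sum_\sigma d(\sigma){\rm Tr}_{{\cal H}_\sigma}\phi(\gamma_i)
=\delta_{\phi(\gamma_i),1}$. Lemma \ref{handle} for $\Delta^d$ now gives the
bijectivity. \hfill $\Box$

\medskip
We identify functions with $\Delta^d$-colored skeins. For closed $M$, removing a
ball gives $\Sk_{\Delta^d}(M)=C(X(M))^G$. For a surface, the image of
$C(X(\Sigma))$ in $\tA(\Sigma)$ is even. It is also central, because a degenerate
graph can be pushed through any other and an even tail crosses another tail
without sign. Therefore
\[
 \tA(\Sigma)=\bigoplus_{\phi \in X(\Sigma)} A(\Sigma,\phi), \qquad
 A(\Sigma,\phi)=e_\phi\tA(\Sigma).
\]
Some terms may be zero. The group $G$ permutes the terms by conjugation, and $z$
preserves each of them.

\begin{lem}\label{minimal}
Let $\Sigma$ be the spin boundary of a handlebody $H$ with meridians
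$\alpha=(\alpha_1,\dots,\alpha_g)$. Then $e_\phi p_\alpha$ is a non-zero minimal
projection of $\tA(\Sigma)$ if $\phi \in X(H)$, and is zero otherwise.
\end{lem}

\noindent
{\it Proof.}
Attach 2-handles to $\Sigma \times I$ along $\alpha \times 0$. The result
$H^\circ$ is $H$ minus a ball, with the base disc on the boundary sphere. By Lemma
\ref{handle},
\begin{equation}\label{module}
 \tA(\Sigma)p_\alpha \cong \tSk(H^\circ).
\end{equation}
We can also obtain $H^\circ$ from a handlebody by attaching a 2-handle along a
curve around its base disc. The Kirby color on this curve encircles only the
tail, so it acts as 1. Thus (\ref{dec}) holds for $\tSk(H^\circ)$, and $C(X(H))$
embeds in this space. Since (\ref{module}) takes $fp_\alpha$ to $f|_{X(H)}$, we
have $e_\phi p_\alpha \neq 0$ exactly when $\phi \in X(H)$.

Next attach 2-handles along $\alpha \times 1$ too, and call the result $N$. Then
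$p_\alpha\tA(\Sigma)p_\alpha \cong \tSk(N)$. The curves $\alpha_i$ give $g$
disjoint spheres in $N$, whose complement is $S^3$ minus some balls. Fuse the
strands through each sphere into one irreducible strand. A meridian of this
strand is isotopic, across the rest of the sphere, to a trivial circle. By the
encircling rule, only degenerate colors survive. The rest of the graph can be
pushed into a ball and replaced by one coupon, all of whose legs are
degenerate. So $\tSk(N)$ is spanned by $\Delta^d$-colored graphs, which means that
$p_\alpha\tA(\Sigma)p_\alpha=C(X(\Sigma))p_\alpha$. \hfill $\Box$

\begin{prop}\label{center}
If $\Sigma$ is closed, every even central element of $A(\Sigma,\phi)$ is a scalar
multiple of $e_\phi$.
\end{prop}

\noindent
{\it Proof.}
Write $\Sigma=\Sigma^\circ \cup B$, where $B$ is a disc and $\Sigma^\circ$ is a
disc containing $b$ with $2g$ bands attached. Let $\pi:\tA(\Sigma^\circ) \to
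\tA(\Sigma)$ be the quotient map. The projection $p=\Omega(\partial\Sigma^\circ)$
satisfies $\pi(p)=1$. Let $P:\tA(\Sigma^\circ) \to C(X(\Sigma^\circ))$ retain the
terms of (\ref{dec}) in which all bands have degenerate colors.

Take an even $a \in \tA(\Sigma^\circ)$, and draw $ap$ in $\Sigma^\circ \times
[\frac13,\frac23]$, with its tail prolonged down to level 0. Let $c_i$ be an arc
across the $i$-th band, extended slightly into $B$ at both ends, and put
$l_i=\partial(c_i \times [\frac14,\frac34])$. By the encircling rule,
\[
 \pi(P(ap))=ap \cup \Omega(l_1) \cup \dots \cup \Omega(l_{2g}).
\]
The curves $l_i$ cross the middle layer in $4g$ vertical segments over $B$. Fuse
these into one irreducible strand. It is encircled by $p$, so only degenerate
colors survive, and $p$ can then be deleted. Being degenerate, the strand can be
moved through $a$ to the base disc. We obtain
\begin{equation}\label{average}
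 \pi(P(ap))=\sum_j s_j(id_{\rho_j} \times \pi(a))t_j
 =\sum_{j,m}(s_j\psi_{w_{j,m}})\,\pi(a)\,(\psi_{w_{j,m}}^*t_j),
\end{equation}
where $\rho_j \in \Delta^d_0$, and the arrows $t_j:\iota \to \rho_j$ and $s_j:\rho_j \to
\iota$ of $\K(\Sigma)$ do not depend on $a$. The second equality is (\ref{inner}).
The two outer factors in the last sum belong to $\tA(\Sigma)$. So if $\pi(a)$ is
central, comparing (\ref{average}) for $a$ and for 1 gives
\begin{equation}\label{theta}
 \pi(P(ap))=\pi(a)\pi(\vartheta), \qquad \vartheta=P(p).
\end{equation}

The function $\vartheta$ is $G$-invariant. On $A(\Sigma^\circ)$ the map $P$ is an
orthogonal projection, and $\langle x,y \rangle=\langle y^*x,1 \rangle$. Since $p$
and $e_{[\phi]}$ are commuting projections,
\[
 \vartheta(\phi)\|e_{[\phi]}\|^2=\langle \vartheta,e_{[\phi]} \rangle
 =\langle p,e_{[\phi]} \rangle=\|pe_{[\phi]}\|^2 .
\]
If $A(\Sigma,\phi) \neq 0$, then $\pi(pe_{[\phi]}) \neq 0$, and so
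$\vartheta(\phi)>0$. Multiplying (\ref{theta}) by $e_\phi$ shows that
$\pi(a)e_\phi$ is a multiple of $e_\phi$. Every even central element of
$\tA(\Sigma)$ is of the form $\pi(a)$ with $a$ even, so we are done. \hfill $\Box$

\section{The quantum double as an orbifold}

We begin with the state space $V_{D(\Delta)}(\Sigma)$ of the Reshetikhin-Turaev
theory of $D(\Delta)$.

\begin{thm}\label{states}
Let $\Delta$ be any $C^*$-premodular category and $\Sigma$ a closed connected
surface.

{\rm (1)} For each $\phi \in X(\Sigma)$ there is a finite dimensional Hilbert space
$V=V(\Sigma,\phi)$, possibly zero, such that $A(\Sigma,\phi)$ is either ${\rm
End}(V)$, or ${\rm End}(V) \oplus {\rm End}(V)$ with $z$ exchanging the two terms.

{\rm (2)} If $\Sigma$ is the spin boundary of a handlebody $H$ and $\phi \in X(H)$,
the first case holds, and $p_\alpha$ acts on $V$ as the projection onto the span of
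a unit vector $u_H$.

{\rm (3)} There is a natural isomorphism
$V_{D(\Delta)}(\Sigma) \cong \bigl(\bigoplus_\phi A(\Sigma,\phi)\bigr)^G$.
For $z=1$ it reads
\[
 V_{D(\Delta)}(\Sigma) \cong \bigoplus_{[\phi]}
 \bigl(V(\Sigma,\phi) \otimes \overline{V(\Sigma,\phi)}\bigr)^{G_\phi}.
\]
\end{thm}

\noindent
{\it Proof.}
By Proposition \ref{center}, $z$ acts transitively on the simple summands of the
finite dimensional $C^*$-algebra $A(\Sigma,\phi)$. This gives (1). If $z$
exchanges two summands, no minimal projection is even. So (2) follows from Lemma
\ref{minimal}.

For (3), the right hand side is $A(\Sigma)$. Projecting graphs to $\Sigma$ and
reading crossings as coupons identifies $A(\Sigma)$ with the string-net space of
$\Delta$. The latter is the Turaev-Viro state space \cite{Kirillov}, which is
$V_{D(\Delta)}(\Sigma)$ \cite{TV}. \hfill $\Box$

\medskip
A diffeomorphism of $\Sigma$ fixing $b$ acts on $\tA(\Sigma)$ by a
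$*$-automorphism. So the mapping class group representation of $D(\Delta)$ is
induced by unitaries between the spaces $V(\Sigma,\phi)$, each unique up to a
phase.

We turn to the sectors. Let $\An=S^1 \times I$ be the annulus. Then $\K(\An)$ is
Ocneanu's tube category, whose closure under subobjects is $D(\Delta)$
(\cite{Izumi}; Example 8.2 of \cite{KT}). We therefore write $D(\Delta) \rtimes
\Delta^d$ for the closure of $\tK(\An)$. As for any de-equivariantization,
$D(\Delta)$ is recovered as its category of $G$-equivariant objects (Sec.4.1 of
\cite{DGNO}).

For $f \in \tA(\An)$ and an object $\lambda$, draw $f$ over a thin collar of the
inner boundary of $\An$, add a vertical $\lambda$-strand over $b$, and lead the tail
radially to $b$. Call this arrow $\ell(f)$, and define $r(f)$ in the same way with
the outer boundary.

\begin{lem}\label{annulus}
The algebra $\tA(\An)$ is even and commutative. The maps $\ell$ and $r$ are
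homomorphisms into the natural endomorphisms of the identity of $\tK(\An)$, and
they agree on the subalgebra $C(X(\An))=C(G)$.
\end{lem}

\noindent
{\it Proof.}
By (\ref{dec}), $\tA(\An)=\bigoplus_{\xi,\sigma}\Hom(\sigma\xi,\xi) \otimes {\cal
H}_\sigma$. The twist of $\sigma\xi$ is $\omega_\sigma\omega_\xi$, so only even
$\sigma$ occur. Graphs can be pushed off the collars, so $\ell(f)$ and $r(f)$
commute with the arrows of $\K(\An)$. They commute with the $\psi_w$ by
(\ref{inner}). On the object $\iota$ both are equal to $f$, which proves
commutativity. A $\Delta^d$-colored graph can be pushed across the
$\lambda$-strand, which proves the last claim. \hfill $\Box$

\begin{defn}
The set $J$ of chiral sectors is the spectrum of $\tA(\An)$. It is a finite
$G$-set. The degree $J \to G$ is the equivariant surjection dual to $C(G) \subset
C(J)$.
\end{defn}

On an irreducible object of $D(\Delta) \rtimes \Delta^d$, the maps $\ell$ and $r$
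act by characters of $C(J)$. This attaches to the object a pair $(i,j)$ of chiral
sectors of equal degree.

\begin{thm}\label{sectors}
For any $C^*$-premodular category $\Delta$, this assignment is a $G$-equivariant
bijection
\[
 (D(\Delta) \rtimes \Delta^d)_0/\langle z \rangle \longrightarrow
 \{(i,j) \in J \times J \mid \deg i=\deg j\}.
\]
\end{thm}

\noindent
{\it Proof.}
We count irreducible objects by counting traces. Write $\An \times S^1=T \times
I$, where $T$ is a torus and $I$ is the radial direction of $\An$. Let $H$ be the
solid torus bounded by $T$ whose meridian $\alpha$ is the new factor $S^1$, and
take the spin structures from $H$. Points of $X(T)$ are commuting pairs $(h,k)$,
where $k$ is the holonomy along $\alpha$. By Theorem \ref{states} (2),
\[
 Q:=\bigoplus_{h \in G}A(T,(h,1))=\bigoplus_{h \in G}{\rm End}(V_h), \qquad
 \tA(T)p_\alpha \cong \bigoplus_{h \in G} V_h,
\]
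where $V_h=V(T,(h,1))$.

For an endomorphism $a$ in $\tK(\An)$, let $\cl(a) \in \tA(T)$ be obtained by leading
the tail out through the inner boundary and gluing the top to the bottom. The
product of $\tA(T)$ is radial stacking, so
\begin{equation}\label{bimod}
 \cl(\ell(f)r(f')a)=\cl(f')\,\cl(a)\,\cl(f), \qquad f,f' \in C(J).
\end{equation}
The solid torus $\An \times I$ is a neighborhood of a core of $H$. By (\ref{module})
and (\ref{dec}), the map $f \mapsto \cl(f)p_\alpha$ is therefore a bijection from $C(J)$ onto
$\tA(T)p_\alpha$. So $\bigoplus V_h$ is the regular $C(J)$-module, and the minimal
projection $e_i$ of $C(J)$ acts as a rank one projection in $V_{\deg i}$. Thus
\begin{equation}\label{one}
 \dim\, \cl(e_j)\,Q\,\cl(e_i)=\delta_{\deg i,\deg j}.
\end{equation}
Moreover $Q$ is even, since it is spanned by the elements
$\cl(f)p_\alpha\cl(f')^*$.

A trace on $\tK(\An)$ is a family $t$ of linear functionals on the endomorphism
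algebras with $t(aa')=t(a'a)$. By the cutting rule, this identity holds for all
arrows $a'$ of $\K(\An)$ if and only if $t=t_0 \circ \cl$ for a unique functional $t_0$
on $\tA(T)$. It remains to impose it for $a'=\psi_v$, where $v \in {\cal H}_\rho$ and $\rho
\in \Delta^d_0$. Every arrow $\rho\lambda \to \lambda$ is a sum of arrows $a\psi_w^*$, so
the condition is
\[
 t(\psi_va\psi_w^*)=\langle v,w \rangle t(a).
\]
Assume that $t$ is even. For odd $a$ both sides vanish. For even $a$, (\ref{inner})
gives $\psi_va\psi_w^*=(id_\rho \times a)\psi_v\psi_w^*$. The closure of this arrow is
$\cl(a)$ together with a $\rho$-strand which starts at $v$, runs once along
$\alpha$, and ends at $w$. Since $q(\alpha)=0$, this strand is the function
$m_{v,w}(h,k)=\langle kv,w \rangle$. The functions $m_{v,w}-\langle v,w \rangle$
generate the ideal of $C(X(T))$ of functions vanishing on $\{k=1\}$. Hence the even
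traces are exactly the functionals on $Q$.

On the other hand, the traces on a finite semisimple category have a basis
indexed by its irreducible objects. So the even traces have a basis indexed by
the $\langle z \rangle$-orbits. The basis vector of an orbit labeled $(i,j)$ is an
eigenvector for $\ell$ and $r$, with characters $i$ and $j$. By (\ref{bimod}) and
(\ref{one}), there is exactly one such orbit if $\deg i=\deg j$. Equivariance
follows from that of $\ell$ and $r$. \hfill $\Box$

\begin{rem}
{\rm For $z=1$, an irreducible sector of $D(\Delta)$ is thus given by a $G$-orbit of
pairs $(i,j)$ and an irreducible projective representation of the stabilizer, for
the cocycle determined by the action. If $\Delta$ is non-degenerate, then $J \cong
\Delta_0$ and we find the sectors of $\Delta \otimes \Delta^{op}$. If
$\Delta=\Delta^d$, then $J=G$ and we find those of the double of $G$. Unlike the
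descriptions in \cite{Sato, DMNO}, which use an extension, Theorem \ref{sectors}
makes no statement about the tensor product.}
\end{rem}

\section{Application to the invariants of closed 3-manifolds}

Let $M=H \cup_\Sigma H'$ be a Heegaard splitting of genus $g$ of a closed connected
spin 3-manifold. Let $\alpha$ and $\beta$ be systems of $g$ meridians of $H$ and $H'$.
Then $X(M)=X(H) \cap X(H')$ inside $X(\Sigma)$. For $\phi \in X(M)$, Theorem
\ref{states} (2) provides unit vectors $u_H$ and $u_{H'}$ in $V(\Sigma,\phi)$, each
unique up to a phase.

\begin{defn}
The chiral amplitude of $\phi \in X(M)$ is
\[
 a_\Delta(M,\phi)=\left(\frac{\dim \Delta}{|G|}\right)^{(g-1)/2}
 |\langle u_H,u_{H'} \rangle| .
\]
\end{defn}

\begin{thm}\label{main}
Let $\Delta$ be any $C^*$-premodular category. Then $a_\Delta(M,\phi)$ depends only
on $M$, $[\phi]$ and, if $z \neq 1$, the spin structure. We have
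\[
 \tau_{D(\Delta)}(M)=\frac{1}{|G|}\sum_{\phi \in X(M)}a_\Delta(M,\phi)^2 .
\]
If $z=1$, the trivial bundle has amplitude $|\tau_{\Delta \rtimes \Delta^d}(M)|$,
where $\Delta \rtimes \Delta^d$ is the modular category of \cite{Galois, Br}.
\end{thm}

\noindent
{\it Proof.}
Put $c_\Delta(\phi)=|\langle u_H,u_{H'} \rangle|^2$ on $X(M)$, and $c_\Delta=0$ on the
rest of $X(\Sigma)$. This function is $G$-invariant, because $G$ fixes $p_\alpha$ and
$p_\beta$. Lemma \ref{minimal} and Theorem \ref{states} (2) give
\begin{equation}\label{angle}
 p_\alpha p_\beta p_\alpha=c_\Delta p_\alpha \quad \text{in } A(\Sigma).
\end{equation}
Now $A(\Sigma)$ acts on $\Sk(H)$ through a collar, and $p_\alpha$ fixes every $f \in
\Sk_{\Delta^d}(H)$. Hence $\|p_\beta f\|_H^2=\langle c_\Delta f,f \rangle_H$. For
$f=e_{[\phi]}$, equation (\ref{haar}) yields
\[
 a_\Delta(M,\phi)^2=|G_\phi|\,\|e_{[\phi]}\|_M^2,
\]
which is independent of the splitting by Lemma \ref{norm}. For $f=\emptyset$, the
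same lemma yields $\tau_{D(\Delta)}(M)=(\dim \Delta)^{g-1}|G|^{-g}\sum_\phi
c_\Delta(\phi)$. This is the stated formula.

Let $z=1$ and ${\cal B}=\Delta \rtimes \Delta^d$. The ribbon functor $\Delta \to {\cal
B}$ takes $\Omega_\Delta$ to $\Omega_{\cal B}$, and on $\Delta^d$ it forgets the
$G$-action \cite{Br}. So the induced map $A_\Delta(\Sigma) \to A_{\cal B}(\Sigma)$
preserves $p_\alpha$ and $p_\beta$, and evaluates invariant functions at the trivial
bundle $\phi_0$. By (\ref{angle}), $c_{\cal B}=c_\Delta(\phi_0)$. Since $\dim {\cal
B}=\dim \Delta/|G|$, the formula just proved for ${\cal B}$ and the Turaev-Walker
theorem give $a_\Delta(M,\phi_0)^2=\tau_{D({\cal B})}(M)=|\tau_{\cal B}(M)|^2$.
\hfill $\Box$

\medskip
Next let $\hD \supset \Delta$ be a non-degenerate extension, not necessarily minimal.
Put
\[
 \tau_{\hD}(M,\phi)=|G_\phi|\,\tau_{\hD}(M,e_{[\phi]}),
\]
so that $\tau_{\hD}(M)=|G|^{-1}\sum_\phi \tau_{\hD}(M,\phi)$. By Lemma \ref{wilson},
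$e_{[\phi]}$ is a linear combination of $\Delta^d$-colorings of a bouquet of circles
generating $\pi_1M$, with coefficients given by Fourier inversion on a power of $G$.

\begin{thm}\label{ext}
{\rm (1)} With $y$ running over an orthonormal basis of $\Sk_{\Delta^c}(H')$,
\[
 \tau_{D(\Delta)}(M)=(\dim \Delta^c)^{1-g}\sum_y|\tau_{\hD}(M,y)|^2 .
\]

{\rm (2)} We have $|\tau_{\hD}(M,\phi)|=a_\Delta(M,\phi)\,a_{\Delta^c}(M,\phi)$, and
consequently
\[
 |\tau_{\hD}(M)|^2 \leq \tau_{D(\Delta)}(M)\,\tau_{D(\Delta^c)}(M).
\]

{\rm (3)} If the extension is minimal, then $a_\Delta(M,\phi)=|\tau_{\hD}(M,\phi)|$.
If moreover $M$ is given by surgery on an $n$-component framed link $L$, then
\[
 \tau_{D(\Delta)}(M)=\frac{1}{(\dim \hD)^{n+1}}\sum_{[\phi]}|G_\phi|\,
 \Bigl|\sum_{\lambda \in \hD_0^n}\prod_{i=1}^n d(\lambda_i)\,
 F_{\hD}(L \cup e_{[\phi]};\lambda)\Bigr|^2 .
\]
\end{thm}

\noindent
{\it Proof.}
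The Reshetikhin-Turaev theory of $\hD$ is unitary, and its state space is the skein
module of a handlebody (Chapter IV of \cite{Turaev}). Also
$\tau_{\hD}(2H)=(\dim \hD)^{(g-1)/2}$. So there is an antiunitary
$\Theta:\Sk_{\hD}(H') \to \Sk_{\hD}(H)$ with
\[
 \tau_{\hD}(M,x \cup y)=(\dim \hD)^{(g-1)/2}\langle x,\Theta y \rangle_H .
\]
Let $p_\alpha,p_\beta$ be formed with $\Omega_\Delta$, and $p^c_\alpha,p^c_\beta$ with
$\Omega_{\Delta^c}$. A curve on $\Sigma$ can be pushed to either side, so $\Theta$
intertwines these projections. By the encircling rule, the ranges of $p_\beta$ and
$p_\beta p^c_\beta$ in $\Sk_{\hD}(H')$ are $\Sk_{\Delta^c}(H')$ and $\Sk_{\Delta^d}(H')$.
If $p$ is either of these two projections and $y$ runs over an orthonormal basis of
its range, then
\begin{equation}\label{parseval}
 \|px\|_H^2=(\dim \hD)^{1-g}\sum_y|\tau_{\hD}(M,x \cup y)|^2 .
\end{equation}
With $p=p_\beta$ and $x=\emptyset$, Lemma \ref{norm} gives (1).

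For (2), take $p=p_\beta p^c_\beta$ and $x=e_{[\phi]}$. The actions of $A_\Delta(\Sigma)$
and $A_{\Delta^c}(\Sigma)$ commute, since their strands pass through each other, and
$x$ is fixed by $p_\alpha$ and $p^c_\alpha$. So by (\ref{angle}) and (\ref{haar}), the
left hand side of (\ref{parseval}) is
\[
 \langle (p_\alpha p_\beta p_\alpha)(p^c_\alpha p^c_\beta p^c_\alpha)x,x \rangle_H
 =c_\Delta(\phi)c_{\Delta^c}(\phi)|G|^{1-g}/|G_\phi| .
\]
On the right hand side, use the normalized characteristic functions of the
conjugacy classes in $X(H')$. Only the class $[\phi]$ contributes, and we get
\[
 (\dim \hD)^{1-g}|G|^{g-1}|G_\phi|\,|\tau_{\hD}(M,e_{[\phi]})|^2 .
\]
As $\dim \hD=\dim \Delta \dim \Delta^c$, this proves the equality in (2). The
inequality follows from Theorem \ref{main} and the Cauchy-Schwarz inequality.

In (3) we have $\Delta^c=\Delta^d$. For this category the spaces $V(\Sigma,\phi)$ are
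one dimensional by Lemma \ref{wilson}, so $a_{\Delta^c}=1$. Now insert (2) and the
surgery definition of $\tau_{\hD}$ into Theorem \ref{main}. \hfill $\Box$

\medskip
Finally, we determine exactly when Sato's formula is valid.

\begin{thm}\label{sharp}
Let $\hD \supset \Delta$ be any non-degenerate extension, and define $O(L)$ by
(\ref{sato}). Then $O(L)=\tau_{D(\Delta)}(M)$ for all surgery presentations $L$ of all
$M$ if and only if every irreducible sector of $\Delta^c$ has dimension 1. Otherwise
$O(L)$ takes different values on two presentations of $S^1 \times S^2$.

In particular, for a minimal extension the formula holds if and only if $G$ is
abelian.
\end{thm}

\noindent
{\it Proof.}
As in Sec.5 of \cite{Sato}, the encircling rule gives
\[
 \sum_{\sigma \in \Delta^c_0}S'(\sigma,\lambda)\overline{S'(\sigma,\mu)}
 =\sum_{\nu \in \hD_0}N_{\lambda\bar{\mu}}^\nu \sum_{\sigma \in \Delta^c_0}
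 d(\sigma)S'(\sigma,\nu)=\dim \Delta^c \dim \hD\ [\lambda,\mu]_\Delta .
\]
For $\sigma \in (\Delta^c_0)^n$, let $m_\sigma$ be the meridians of $L$ colored by
$\sigma$. Then
\[
 |\tau_{\hD}(M,m_\sigma)|=(\dim \hD)^{-(n+1)/2}\Bigl|\sum_\lambda \prod_i
 S'(\sigma_i,\lambda_i)F_{\hD}(L;\lambda)\Bigr| .
\]
Squaring and summing over $\sigma$, we find
\begin{equation}\label{meridian}
 O(L)=(\dim \Delta^c)^{1-n}\sum_\sigma|\tau_{\hD}(M,m_\sigma)|^2 .
\end{equation}

Suppose that all sectors in $\Delta^c_0$ have dimension 1, so that they form an
abelian group $K$. The terms of (\ref{dec}) for $\Sk_{\Delta^c}(H')$ are lines indexed
by $H_1(H';K)=K^g$. A graph $y$ with colors in $K$ and unitary coupons is a unit
vector in the line of its homology class. The kernel of $H_1(H';K) \to H_1(M;K)$ is
generated by colored copies of the $\alpha_i$, which are trivial circles in $M$. So
$|\tau_{\hD}(M,y)|^2$ is a function of the class of $y$ in $H_1(M;K)$. The spine of $H'$
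and the meridians of $L$ give surjective homomorphisms from $K^g$ and $K^n$ to this
group. Hence Theorem \ref{ext} (1) and (\ref{meridian}) both give $|K|$ times the mean
of this function, and $O(L)=\tau_{D(\Delta)}(M)$.

For the converse, note that $\tau_{D(\Delta)}(S^1 \times S^2)=1$. For the 0-framed
unknot, $|\tau_{\hD}(M,m_\sigma)|=\delta_{\sigma,\iota}$, and so $O=1$. The chain $L$
of three 0-framed unknots also presents $S^1 \times S^2$, and
$F_{\hD}(L;\lambda)=S'(\lambda_1,\lambda_2)S'(\lambda_2,\lambda_3)/d(\lambda_2)$. Since
$\sum_\lambda S'(\sigma,\lambda)S'(\lambda,\mu)=\delta_{\bar{\sigma},\mu}\dim \hD$, we get
\[
 |\tau_{\hD}(M,m_\sigma)|=\delta_{\sigma_1,\sigma_3}
 \frac{|S'(\sigma_2,\bar{\sigma}_1)|}{d(\sigma_1)}
 \leq \delta_{\sigma_1,\sigma_3}\,d(\sigma_2).
\]
By (\ref{meridian}), $O(L) \leq |\Delta^c_0|/\dim \Delta^c$. This is less than 1 as
soon as some irreducible sector of $\Delta^c$ has dimension greater than 1.
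\hfill $\Box$

\begin{rem}
{\rm For a minimal extension the last bound is an equality. So on the chain of three
unknots, (\ref{sato}) returns the probability that two elements of $G$ commute, for
example $1/2$ for $S_3$, while the correct value is 1. Thus the non-abelian statement
mentioned in the final remark of \cite{Sato} cannot hold in the form (\ref{sato}).
Comparing (\ref{meridian}) with Theorem \ref{ext} shows the reason: colored meridians
detect only the conjugacy class of each meridian's holonomy, whereas the correct
formula separates the flat bundles themselves.}
\end{rem}

\end{document}
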